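# Subgraph Isomorphism in Planar Graphs Parameterized by the Difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study subgraph isomorphism when the pattern $H$ is almost as large as the planar host $G$. The parameter $k$ is the number of edges or vertices that must be deleted from $G$ to obtain $H$. Marx and Schlotter proved that the vertex version is fixed-parameter tractable (FPT) for 3-connected $H$, and Marx asked whether the edge version is FPT on planar graphs.

We prove that both versions are FPT for all 2-connected patterns. The edge version is also FPT for connected patterns whose cut vertices have bounded degree, and for arbitrary patterns in hosts of bounded treewidth. For arbitrary planar instances we give a $k^{O(k)}n^{O(\sqrt k)}$-time algorithm, improving on exhaustive search. Fixed-parameter tractability in that generality remains open.

## 1 Introduction

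Deciding whether a graph $G$ contains a copy of a graph $H$ is NP-hard even for planar graphs, since it includes Hamiltonian Cycle. The usual remedy is to assume that $H$ is small, and planar Subgraph Isomorphism is indeed FPT in the size of $H$ [5]. The problem is also easy at the opposite extreme: if the two graphs have the same size, it is planar graph isomorphism, which is in P [7]. This suggests a question: *does the problem stay tractable when the pattern is only slightly smaller than the host?*

The difference can be measured in edges or in vertices.

> **Problem:** Edge Cleaning
>
> **Input:** Graphs $G$ and $H$.
>
> **Parameter:** $k=|E(G)|-|E(H)|$.
>
> **Output:** A subgraph of $G$ isomorphic to $H$, if one exists.

> **Problem:** Vertex Cleaning
>
> **Input:** Graphs $G$ and $H$.
>
> **Parameter:** $k=|V(G)|-|V(H)|$.
>
> **Output:** An induced subgraph of $G$ isomorphic to $H$, if one exists.

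On planar graphs, trying every deletion set takes $n^{k+O(1)}$ time. Marx and Schlotter [9] showed that Vertex Cleaning is FPT when $G$ is planar and $H$ is 3-connected. Marx asked whether Edge Cleaning is FPT on planar graphs (see the problem list [1]). Our contribution is the following.

**Theorem 1.1 (Main Theorem (Informal)).** *On planar graphs, both problems are FPT for 2-connected patterns. Edge Cleaning is also FPT for connected patterns of bounded degree and for hosts of bounded treewidth. Every planar instance of Edge Cleaning can be solved in $k^{O(k)}n^{O(\sqrt k)}$ time.*

This answers Marx's question for these classes, but not for all planar graphs. Section 2.3 gives the formal statements.

A 3-connected pattern has essentially one drawing, whereas a 2-connected pattern can have exponentially many. A single deletion can create a linear-length chain of 2-separations, with a possible flip at each. We show that such a chain can be skipped with one guess among $O(k+\log n)$ options. Where the chain ends, we find either a deleted vertex or two disjoint parts of $H$ that both meet the deletions. Once there are enough such parts, planarity identifies a deleted vertex.

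### 1.1 Related Work and Discussion

Vertex Cleaning is FPT when $H$ is a grid [4] or a tree [9], and when both graphs are interval graphs [10]. Shen, Zheng, Wen and Zhuo [14] give FPT algorithms for Edge Cleaning when $H$ is a spanning tree. Marx and Pilipczuk [8] classify many other parameterizations of Subgraph Isomorphism.

We use several known ideas. Discarding isomorphic parts of the two graphs and branching on a small set that meets some solution is the framework of Marx and Schlotter [9, 10]. The bound $O(\sqrt k)$ in Section 4 comes from a bidimensionality argument [3]. Section 5 follows the dynamic program of Matoušek and Thomas [11] for connected patterns of bounded degree. We show that a small difference can replace both of their assumptions.

Three directions remain open.

1. Is Edge Cleaning FPT on all planar graphs? The unresolved instances have large treewidth and a pattern that is disconnected or has cut vertices of large degree. Several blocks of such a pattern may each have many placements, independently of one another.
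2. Do Theorems 2.6 and 2.7 extend to Vertex Cleaning?
3. Can planarity be replaced by the exclusion of a fixed minor?

## 2 Our Results

### 2.1 Embeddings and Bridges

Graphs are simple and may have vertex and edge colors, which all maps must preserve. We write $n$ for the input size. Isomorphism of colored planar graphs is decidable in polynomial time [7]. When $G$ is planar, we fix a planar drawing of it.

An *embedding* $\theta$ of $H$ into $G$ is an injective vertex map that takes edges to edges. It is *induced* if it also preserves non-adjacency. A vertex of $G$ outside the image is *missed*, and an edge outside the image is *extra*. A vertex of $H$ is *touched* if its image is incident with an extra edge.

For a vertex set $W$, a *$W$-bridge* is either an edge with both ends in $W$, or a component of the graph minus $W$ together with its edges to $W$. Its vertices in $W$ are its *attachments*, and the others are *inner*. An embedding maps each $W$-bridge into a $\theta(W)$-bridge, and maps it onto that bridge exactly when none of its inner vertices is touched.

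**Lemma 2.1.** *Let $Z$ be a $W$-bridge of $H$, let $Z^*$ be a $\theta(W)$-bridge of $G$, and let $\iota:Z\to Z^*$ be an isomorphism that agrees with $\theta$ on the attachments. There is an embedding $\theta'$ that equals $\iota$ on $Z$, and equals $\theta$ outside $Z$ and the bridges mapped into $Z^*$. Missed vertices outside $Z^*$ stay missed. If $\theta$ is induced, so is $\theta'$.*

*Proof.* If $\theta$ maps $Z$ into $Z^*$, it maps it onto $Z^*$, and we replace $\theta$ by $\iota$ there. Otherwise, let $U$ be the union of the bridges mapped into $Z^*$. Use $\iota$ on $Z$ and $\theta\circ\iota^{-1}\circ\theta$ on $U$. This moves $U$ into the old image of $Z$.

The inner vertices of $Z^*$ have no neighbors outside $Z^*$. If $\theta$ is induced, the inner vertices of $\theta(Z)$ have no neighbors among the image vertices outside $\theta(Z)$. So $\theta'$ is induced. ∎

To *cancel at $W$* is to pair up as many isomorphic bridges as possible and apply Lemma 2.1 to each pair. Afterwards, every remaining bridge of $H$ has a touched inner vertex.

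### 2.2 Terminal Graphs and Pieces

A *terminal graph* $B$ has one or two *poles*, and its other vertices are inner. If it has one pole $a$, it is a single $\{a\}$-bridge attached to $a$. If it has poles $a,b$, it is a nonempty union of $\{a,b\}$-bridges attached to both.

We use the block and Tutte decompositions [15], which are computable in polynomial time [6], in the following form. A terminal graph other than a two-pole edge is of exactly one of four kinds. Each kind has a canonical vertex set $W$, called its *frame*.

- **Pendant:** there is one pole, and $W$ is the vertex set of the block containing it.
- **Parallel:** there are at least two $\{a,b\}$-bridges, and $W=\{a,b\}$.
- **Series:** some vertex separates $a$ from $b$, and $W$ consists of the poles and all such vertices.
- **Rigid:** there is a simple 3-connected graph on $W$ containing the edge $ab$. Its other edges are exactly the attachment sets of the $W$-bridges that have more than one attachment.

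The *children* of $B$ are its $W$-bridges, with their attachments as poles. In the series and rigid cases, bridges with the same two attachments are merged into one child.

We will use the following consequence of the definitions.

> **(R)** The kind and frame of $B$ do not change if a pendant child is replaced by another pendant terminal graph. If $B$ has two poles, the same holds for a two-pole child, provided the replacement is a single bridge when $B$ is parallel and is not series when $B$ is series.

The *links* of a series or rigid $B$ are its two-pole children, with each series child replaced by its own two-pole children. They are the edges of a graph $R(B)$. This graph is a path if $B$ is series. If $B$ is rigid, $R(B)+ab$ is a subdivision of a 3-connected graph. The rest of $B$ consists of pendant terminal graphs at the non-pole vertices of $R(B)$.

Now let $H$ be connected, and fix a *root edge*. A *piece* is a terminal graph $B\subseteq H$ that avoids the root edge and contains all edges of $H$ at its inner vertices. If it has poles $a,b$, we further require that at least two $\{a,b\}$-bridges of $H$ attach to both poles, and that $B$ consists of one of them or of all but one. The poles are then joined by a path outside $B$ and lie in a common 2-connected block. Children and links of two-pole pieces are pieces, as are pendant children of pendant pieces.

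An embedding $\theta$ gives $H$ a drawing, inherited from $G$.

**Lemma 2.2.** *Let $B$ be a two-pole piece with poles in the block $K$. At either pole, the edges of $B$ are consecutive among the edges of $K$. If $B$ is series or rigid, the cyclic orders of its links around the vertices of $R(B)+ab$ are determined up to one simultaneous reversal.*

*Proof.* It suffices to prove the first claim for a single bridge. Its interior lies in one face of the rest of $K$. That face occurs only once at each pole, because the rest of $K$ stays connected when the pole is removed.

For the second claim, choose a path through each link and a path outside $B$. This draws a subdivision of $R(B)+ab$. The claim is trivial for a cycle, and a 3-connected planar graph has a unique drawing up to reflection [16]. ∎

A set of *ports* of a piece $B$ at a pole $x$ is a set of edges at $\theta(x)$ that contains the images of all edges of $B$ at $x$, and no other image edge. It may contain extra edges. We call $B$

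- *located* if we know the image of one pole and a set of ports there;
- *pinned* if we know this for every pole;
- *dirty* if it has a touched inner vertex;
- *faulty* if it is dirty or one of its known ports is extra.

**Lemma 2.3.** *Let $C$ be a non-series piece with poles $x,z$, located at $x$. We can test in polynomial time whether $C$ is faulty. If it is not, the test returns $\theta(z)$ and the subgraph $\theta(C)$.*

*Proof.* For each vertex $y\ne\theta(x)$, let $\Gamma_y$ be the union of the $\{\theta(x),y\}$-bridges that contain a port. Accept $y$ if all edges of $\Gamma_y$ at $\theta(x)$ are ports and $|E(\Gamma_y)|=|E(C)|$. If $C$ is not faulty, then $y=\theta(z)$ is accepted.

Conversely, suppose $y$ is accepted. Then $\theta(z)\in V(\Gamma_y)$, since otherwise $\theta^{-1}(y)$ would separate the poles of $C$. Let $P$ be the image of a $z$–$x$ path outside $C$. Its last edge is not a port, so $P$ contains $y$. Hence $y$ is not the image of an inner vertex of $C$, and $\theta(C)\subseteq\Gamma_y$. The edge count gives equality. The first edge of $P$ is therefore outside $\Gamma_y$, so $y=\theta(z)$ and $C$ is not faulty. ∎

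### 2.3 Formal Statements

All our algorithms are deterministic.

**Theorem 2.4.** *If $G$ is planar and $H$ is 2-connected, Vertex Cleaning and Edge Cleaning can be solved in $2^{k^{O(1)}}n^{O(1)}$ time.*

**Theorem 2.5.** *If $G$ is planar, $H$ is connected, and every cut vertex of $H$ has degree at most $D$, Edge Cleaning can be solved in $2^{(k+D)^{O(1)}}n^{O(1)}$ time.*

Both are proved in Section 3. The next two theorems, proved in Sections 4 and 5, make no assumption on $H$.

**Theorem 2.6.** *If $G$ is planar, Edge Cleaning can be solved in $k^{O(k)}n^{O(\sqrt k)}$ time.*

**Theorem 2.7.** *If $G$ has treewidth at most $w$, Edge Cleaning can be solved in $(kw)^{O(k)}n^{O(w)}$ time.*

## 3 FPT Algorithm for Connected Patterns

Theorems 2.4 and 2.5 will follow from a single statement about colored graphs.

**Theorem 3.1.** *Let $G$ be planar and $H$ connected, with $k=|V(G)|-|V(H)|\le p$. Suppose that either*

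1. *$H$ is 2-connected, or*
2. *$|E(G)|-|E(H)|\le p$ and every cut vertex of $H$ has degree at most $p$.*

*Then Vertex Cleaning can be solved in $2^{p^{O(1)}}n^{O(1)}$ time.*

### 3.1 Preliminaries

A *solution* is an induced embedding $\theta$. We may assume that $H$ has an edge. We try every image of the root edge once, at the start, and discard the components of $G$ that do not contain it.

To *guess* an object is to branch over $2^{p^{O(1)}}\log n$ candidates, one of which is correct. To *finish* is to guess a missed vertex. Since $\theta$ is induced, finding an extra edge at an image vertex lets us finish.

The algorithm keeps a *current* piece and a list of *recorded* pieces. These are located, faulty and pairwise edge-disjoint. Pieces located at the same vertex have disjoint port sets there. To *advance* is to find two such pieces inside the current one, record one, and make the other current.

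We sometimes replace $\theta$ by another solution. The new solution must be *consistent*: the root has the same image, and each recorded piece keeps its pole image and ports and stays faulty. To enforce this, we *mark* these vertices and port sets of $G$ with private colors whenever we apply an isomorphism to a part of $G$.

In case 2, each extra edge makes at most one of our pieces faulty, so we can advance at most $p$ times. In case 1 we use the next lemma.

**Lemma 3.2.** *In case 1, we can finish if we know either*

*(a) the images of $2k+1$ touched vertices, or*

*(b) more than $6k^2+k$ recorded pieces.*

*Proof.* In (a), three of the images have a common missed neighbor. Three vertices of a planar graph have at most two common neighbors, so we can guess it.

In (b), if more than $2k^2$ pieces have an extra port, then more than $2k$ of their poles are touched, and (a) applies. So assume that more than $4k^2+k$ pieces are dirty.

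Every face of $H$ incident with an inner vertex of a piece is either bounded by the piece alone or is one of its two side faces. A side face runs along a pole-to-pole path of the piece. At most $k$ pieces have a missed vertex in a face of the first type. Each other dirty piece has an extra edge leading from an inner vertex into a side face.

Consider the face of $G$ on that side of the first edge of the path, starting from the located pole. It follows the path until it meets such an extra edge. So it contains an edge from an inner vertex of the piece to a missed vertex.

The boundary of a face of $G$ enters each component of the missed subgraph at most once. Otherwise, a closed curve through that component and the face would separate the connected graph $\theta(H)$. Thus a face contains at most $2k$ edges between image vertices and missed vertices.

Our pieces therefore give more than $2k$ distinct faces, and three of these contain the same missed vertex. Three faces have at most two common vertices, by the nonplanarity of $K_{3,3}$. We guess the three pieces, their sides, and their first edges, the last as in Lemma 3.3 below. ∎

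**Lemma 3.3.** *Let $x$ be a vertex of a block $K$ with known image. Suppose the edges of $K$ at $x$ are divided into consecutive groups in a known cyclic order, and we know ports for a proper consecutive union of groups. Then we can guess the first and last image edges, and a port set, for any consecutive union of groups.*

*Proof.* If $x$ is a cut vertex, $\theta(x)$ has degree at most $p+k$, and we guess the image of every edge at $x$. At cut vertices we always use the resulting exact port sets.

Otherwise, all but at most $k$ edges at $\theta(x)$ are images of edges of $K$. The known ports form at most $k+1$ runs in the cyclic order. The first image edge among them is one of the first $k+1$ edges of a run, so we guess it. Every other group boundary is then determined by the group sizes and the number of intervening extra edges, which we also guess.

As ports, take the interval from the first to the last image edge. Omit the ports of recorded pieces, and any edge already known not to be a port of an enclosing piece. Disjoint groups then get disjoint port sets. ∎

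We next explore a series or rigid piece $B$, starting from its located poles. A vertex of $R(B)$ is *placed* once its image is known.

Let $K$ be the block containing the poles, and let $Q$ be the block of $G$ containing $\theta(K)$. The parts *hanging* at $x\in V(K)$ are the $\{x\}$-bridges that do not contain $K$, and similarly for $Q$. Call a placed non-pole vertex $x$ *ordinary* if

- $\deg_K(x)=\deg_Q(\theta(x))$, and
- the parts hanging at $x$ and at $\theta(x)$ have the same total number of edges.

In that case, $\theta$ maps the former hanging parts onto the latter.

**Lemma 3.4.** *With $p^{O(1)}$ guesses, we can finish, advance, or test every link incident with a placed vertex and find at most one to be faulty. In the last case all of $R(B)$ is placed, unless $B$ is series, is not pinned, and has a faulty link.*

*Proof.* Guess the orientation in Lemma 2.2. When a link passes the test of Lemma 2.3, its other pole becomes placed and we know its exact ports there. If that vertex is ordinary, Lemma 2.2 gives exact ports for all its links without guessing.

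We test links at ordinary vertices for as long as possible. When none is left, we take an untested link at another placed vertex, guess its ports by Lemma 3.3, and test it. If two links are faulty, we advance.

A non-pole vertex that is not ordinary is touched or has a touched vertex hanging at it. In case 2 there are at most $p$ such vertices. In case 1 nothing hangs, so we finish by Lemma 3.2 after placing $2k+1$ of them. Hence the set $Y$ of poles and placed non-ordinary vertices has size $O(p)$.

Apart from $O(1)$ guesses caused by the faulty link, each guess either tests a link inside $Y$ or enters a new component of $R(B)-Y$. There are $O(|Y|^2)$ components. This is clear for a path. In the rigid case, planarity allows $O(|Y|)$ components with three neighbors in $Y$, and all but at most one of the others lie inside subdivided edges.

Finally, a single faulty link cannot disconnect $R(B)$ when $B$ is rigid. A pinned series piece is explored from both ends. ∎

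### 3.2 From a Located Piece to a Pinned Piece

**Lemma 3.5.** *Let $B$ be a faulty parallel piece that is located or pinned. With $p^{O(1)}$ guesses, we can finish, advance, or cancel all but one bridge of $B$ and pin the remaining, dirty, bridge.*

*Proof.* Let the poles be $x,z$, with $B$ located at $x$. At most $2k$ bridges are dirty, since three bridges adjacent to one missed vertex would give a $K_{3,3}$ minor. If all bridges are dirty, guess their order, locate two by Lemma 3.3, and advance. So assume that some bridge is not dirty, and call such bridges *clean*.

*Finding an edge of a clean bridge.* We guess an edge $e$ at $\theta(x)$ in the image of a clean bridge. This is immediate if $x$ is a cut vertex. Otherwise, let $d$ be the largest degree at $x$ of a clean bridge. The bridges of larger degree are dirty, so we can guess them. Let $t$ be the total degree at $x$ of the other bridges.

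The clean bridges have total degree at least $t/(2k+1)$, and their edges form at most $2k+1$ runs. One run has length at least $g=\lceil t/(2k+1)^2\rceil$. Some edge in it has position $s+jg$ among the edges of $B$ at $x$, where $s$ is a subset sum of the degrees of the guessed bridges and $j\le(2k+1)^2$. We guess this position, and then the edge $e$ as in Lemma 3.3.

*Finding $\theta(z)$.* If the clean bridge is an edge, $\theta(z)$ is the other end of $e$. Otherwise, call a vertex $y$ eligible if the $\{\theta(x),y\}$-bridge containing $e$ has only ports at $\theta(x)$ and at most $|V(B)|-2$ inner vertices. The vertex $\theta(z)$ is eligible.

No $y\notin\theta(B)$ is eligible, because its bridge has too many inner vertices. If $y$ is an inner vertex of $\theta(B)$, an eligible bridge cannot contain $\theta(z)$, since it would then contain the image of a path outside $B$. It is therefore a proper part of the clean bridge. So $\theta(z)$ is the eligible vertex with the largest bridge.

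*Cancelling.* Cancel the bridges of $B$ against those $\{\theta(x),\theta(z)\}$-bridges that carry no marks, except at the poles, and have only ports at the located poles. By Lemma 2.1, no recorded piece moves or loses a missed neighbor. The new solution is consistent, and the remaining bridges of $B$ are dirty.

If none remains, some port is unused, and we finish. Indeed, otherwise the original solution would have mapped $B$ onto the cancelled bridges, and $B$ would not have been faulty.

Otherwise at most $2k$ bridges remain. At each pole, guess the cyclic order of these bridges and the outside of $B$. Then guess their ports as in Lemma 3.3, counting from a cancelled edge and skipping the other cancelled edges. If at least two bridges remain, we advance. ∎

**Corollary 3.6.** *With $p^{O(1)}$ guesses, we can finish, advance, or replace the current piece by a pinned faulty piece inside it.*

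*Proof.* A located pendant piece is already pinned. If the piece is a two-pole edge, we guess an extra port and finish. For a parallel piece use Lemma 3.5. For a rigid piece use Lemma 3.4, followed by Lemma 3.3 at the second pole.

For a series piece, Lemma 3.4 either reaches the second pole or finds a faulty link. That link is not series, and we continue with it. ∎

### 3.3 Skipping a Chain of Separations

Let $B$ be pinned. Split the image of each pole into two vertices. One keeps the ports. The other takes the remaining edges and any marks, and receives a private mark of its own. The *host* $\Gamma$ of $B$ is the resulting component that contains $\theta(B)$.

The piece is faulty exactly when $|E(\Gamma)|>|E(B)|$. The host may also contain the images of other parts of $H$. It is planar apart from the privately marked copies, so we can still test isomorphisms.

For a terminal graph $C\subseteq B$, the *context* $B\setminus C$ is obtained by deleting the edges and inner vertices of $C$. We say that $\theta$ *descends* from $(B,\Gamma)$ to $(C,\Gamma')$ if $\Gamma$ arises from $\theta(B)$ by enlarging $\theta(C)$ to a graph $\Gamma'$ that meets $\theta(B\setminus C)$ only at the poles of $\theta(C)$. Then $C$ is pinned, its ports being the edges of $\Gamma'$ at the poles, and we use $\Gamma'$ as its host.

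The pair $(B,\Gamma)$ *agrees* at $(C,\Gamma')$ if the following hold.

- $\Gamma$ is a terminal graph of the same kind as $B$.
- $C$ and $\Gamma'$ are children of $B$ and $\Gamma$, with $|E(\Gamma')|>|E(C)|$.
- Some isomorphism $B\setminus C\to\Gamma\setminus\Gamma'$ maps frame to frame, the poles of $B$ to those of $\Gamma$, and the poles of $C$ to those of $\Gamma'$. The poles may be matched in either order.

We call $\theta$ *regular* at $(B,\Gamma)$ if $\theta$ itself is such an isomorphism and maps $C$ into $\Gamma'$.

**Lemma 3.7.** *Given a pinned faulty piece and its host, one guess yields a descent to a pair $(B^*,\Gamma^*)$ with the following property. Some consistent solution makes this descent, and no such solution is regular at $(B^*,\Gamma^*)$.*

*Proof.* Among the consistent solutions with the given pinned piece and host, choose $\theta$ to make as many consecutive regular steps as possible. Let $j$ be their number.

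*The isomorphism types along the chain are determined.* Suppose $(B,\Gamma)$ agrees at $(C,\Gamma')$. Consider the multisets of isomorphism types of the children of $B$ and of $\Gamma$, with unordered poles. They differ exactly in that $C$ is replaced by $\Gamma'$. So the types of $B$ and $\Gamma$ determine those of $C$ and $\Gamma'$.

By following agreements for as long as possible, we compute a sequence of types $(B_i,\Gamma_i)$. The first $j$ steps of $\theta$ follow this sequence.

Let $e_i$ be the sum of the pole degrees of $\Gamma_i$ minus that of $B_i$. For $i\le j$ this counts extra ports, so it is nondecreasing and lies in $[0,2k]$. Truncate the sequence before the first violation of these conditions. Call $i$ *steady* if the pair $i+1$ exists, $e_{i+1}=e_i$, and $|E(B_{i+1})|>|E(B_i)|/2$. Only $O(k+\log n)$ indices are not steady.

*The indices $j$ and $j+1$ are not both steady.* First let $(B,\Gamma)$ be a non-parallel pair at a steady index $i$, agreeing at $(C,\Gamma')$. We show that every embedding $\varphi:B\to\Gamma$ taking poles to poles is regular.

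The two frames have equal size, and $\varphi$ maps one onto the other:

- If $B$ is pendant, the block at its pole maps into the block at the pole of $\Gamma$.
- If $B$ is series, every frame vertex of $\Gamma$ lies on the image of every pole-to-pole path. It is therefore the image of a frame vertex.
- If $B$ is rigid, each inner frame vertex has three internally disjoint paths to each pole in $B+ab$. If its image were inner to a child of $\Gamma$, that child would have both poles of $\Gamma$ as its poles. There is no such child.

Each child of $B$ is thus mapped into a child of $\Gamma$. The context $\Gamma\setminus\Gamma'$ has fewer edges than $C$, so $C$ is mapped into $\Gamma'$.

Suppose another child is also mapped into $\Gamma'$. It must be pendant, at a pole $c$ of $C$ that is not a pole of $B$. Hence $\deg_{\Gamma'}(\varphi(c))>\deg_C(c)$. The graphs $B$ and $C$ share at most one pole $a$. By the agreement, $e_i=\deg_{\Gamma'}(\varphi(a))-\deg_C(a)$, or $e_i=0$ if they share none. It follows that $e_{i+1}>e_i$, a contradiction. So $\varphi$ maps context into context. They have equally many edges, and $\varphi$ is regular.

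Now let $B$ be parallel, and let both $i$ and $i+1$ be steady. Again $C$ is mapped into $\Gamma'$. It is not parallel, so $\varphi$ is regular at $(C,\Gamma')$. The child selected in that step misses a pole of $C$, and $C$ and $\Gamma'$ have equal degree at this pole. No other bridge of $B$ can therefore enter $\Gamma'$, and $\varphi$ is regular at $(B,\Gamma)$.

By the maximality of $j$, this leaves $O(k+\log n)$ candidates for $j$, and we guess it.

*Constructing the descent.* At each level, a pair together with the correspondence between its poles has at most two isomorphism types. Level by level, compute one actual sequence of regular steps for each attainable type. Isomorphic pairs have isomorphic successors, so the type reached by $\theta$ is represented at level $j$. Guess this representative $(B^*,\Gamma^*)$.

Transport $\theta$ along the isomorphisms between the two final pieces and between their hosts, and use the computed map on the context. Other parts of $H$ that lie in the host move with it. The isomorphisms preserve marks and adjacency, so the result is a consistent solution. A further regular step, by this or any other consistent solution making the descent, would contradict the maximality of $j$. ∎

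### 3.4 From a Pinned Piece to Two Faulty Pieces

We need one more operation, *splitting at an edge*. Let $B$ be a pendant piece with pole $a$, let $ab$ be an edge of $B$, and guess $\theta(b)$. Apart from $ab$, the piece consists of pendant pieces at $b$ and at most one piece with poles $a,b$.

We pin all of these. At a cut vertex we guess the image of every edge. At a non-cut vertex there is at most one piece, and we give it all edges other than $\theta(ab)$. If an edge of the host at $\theta(a)$ or $\theta(b)$ is left over, we finish. If two pieces are faulty, we advance. Otherwise exactly one is faulty, and $\theta$ descends to it.

The same operation applies to $H$ itself, with $ab$ the root edge.

**Lemma 3.8.** *Given the pair produced by Lemma 3.7, we can finish or advance with $p^{O(1)}$ guesses.*

*Proof.* Write $(B,\Gamma)$ for the pair. If $B$ is a two-pole edge, we guess an extra port and finish.

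*Parallel.* Apply Lemma 3.5, and suppose exactly one bridge of $B$ remains. If exactly one bridge of $\Gamma$ remained, the solution would be regular, contrary to Lemma 3.7. So another bridge of $\Gamma$ remains, and all its edges at the poles are extra. At most $2k+1$ bridges of $\Gamma$ remain, so we guess it and finish.

*Series or rigid.* Apply Lemma 3.4. We may assume that all of $R(B)$ is placed. Pin the faulty link, if there is one, and the pendant pieces at non-ordinary vertices. All other links and pendant parts are known to be mapped onto their counterparts in $G$.

If some edge of $\Gamma$ at a placed vertex is unaccounted for, it is extra and we finish. If two pieces are faulty, we advance. Otherwise exactly one piece $C$ is faulty, since $\Gamma$ is larger than $B$, and $\theta$ descends to a pair $(C,\Gamma')$.

If $C$ has two poles and a bridge of $\Gamma'$ attaches to only one of them, its edges at that pole are extra and we finish. Otherwise $\Gamma'$ is a terminal graph; for pendant $C$ this holds because its ports are exact. If $C$ is a link, $\Gamma'$ is not series, since it contains $\theta(C)$. By (R), the solution is regular at the child of $B$ containing $C$, a contradiction.

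*Pendant.* Split at an edge. We may assume that $\theta$ descends to a single piece $C$. If $C$ were pendant, it would be a child of $B$, and $\theta$ would be regular by (R). So $C$ has two poles.

Apply Lemma 3.7 to $C$. If the resulting piece were pendant, it would lie inside a pendant child of $B$, and (R) would again make the solution regular at $(B,\Gamma)$. So it has two poles, and one of the previous cases applies. ∎

*Proof of Theorem 3.1.* If $k=0$, test isomorphism. Otherwise, split $H$ at the root edge. Since $G$ is connected, this finishes or produces a current piece. Then repeat Corollary 3.6 and Lemmas 3.7 and 3.8. Each repetition finishes or advances, so after $O(p^2)$ repetitions we finish, using Lemma 3.2 in case 1.

Delete the guessed vertex, discard components that do not contain the root, clear the list, and recurse. Every accepting branch ends with a verified isomorphism.

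A branch makes $m=p^{O(1)}$ guesses in total. Since $(\log n)^m\le m^{O(m)}n$, the running time is $2^{p^{O(1)}}n^{O(1)}$. ∎

*Proof of Theorems 2.4 and 2.5.* The statement on Vertex Cleaning is case 1 of Theorem 3.1.

For Edge Cleaning, remove the isolated vertices of $G$. In a yes-instance, at most $2k$ of the remaining vertices are missed. Subdivide every edge of both graphs, giving the new vertices a new color. Embeddings of the original graphs correspond exactly to induced embeddings of the subdivided graphs.

The new vertex difference is at most $3k$, and the new edge difference is $2k$. Subdivision preserves 2-connectivity and creates only cut vertices of degree two. Theorem 3.1 applies. ∎

## 4 Algorithm for Arbitrary Planar Graphs

This section proves Theorem 2.6. Here and in Section 5, we pad $H$ with isolated vertices. An embedding is then a bijection with exactly $k$ extra edges.

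**Lemma 4.1.** *In polynomial time, we can compute a list of partial maps from $V(H)$ to $V(G)$ with the following property. For every embedding $\theta$, the list contains $O(\sqrt k)$ restrictions of $\theta$ such that, if $W$ is the union of their domains, every $\theta(W)$-bridge has at most $\max(1,k/2)$ extra edges.*

*Proof.* The list contains all maps defined on one vertex. To generate the others, fix a root edge in each 2-connected block $K$ of $H$, and try every choice of

- a block $Q$ of $G$, a rigid piece $B$ of $K$, and an orientation;
- a non-pole vertex of $R(B)$ and its image;
- the interval of edges of $Q$ used by one link at that vertex.

Explore as in Lemma 3.4, with $(K,Q)$ in place of $(H,G)$ and without guessing. That is, test links only at placed non-pole vertices whose degree in $K$ equals that of their image in $Q$. Add the map on the placed vertices to the list. By Lemmas 2.2 and 2.3, it is a restriction of $\theta$ whenever the initial choices are correct.

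*A minor of $G$.* Fix $\theta$. In the incidence forest of the vertices and blocks of $H$, take the minimal subforest that connects the touched vertices within each component. Keep only these vertices and the blocks of this subforest.

The *key* vertices of a kept block $K$ are its neighbors in the subforest. Let $m_K$ be their number. The subforest has at most $2k$ leaves, so
$$\sum_{K:\,m_K\ge3}m_K=O(k).$$
A non-key vertex of $K$ is untouched, and no touched vertex hangs at it. Its degree in $K$ therefore equals that of its image in the block containing $\theta(K)$.

Process the decomposition of each kept 2-connected block from its root edge downwards. For a rigid piece $B$, let $d(B)$ count the non-pole key vertices of $R(B)$ and the links with an inner key vertex. Let $Y(B)$ consist of the poles, these key vertices, and the ends of these links. Thus $|Y(B)|\le2d(B)+2$.

Contract each component $A$ of $R(B)-Y(B)$, together with the interiors of its incident links, into one vertex. Continue into the links with both ends in $Y(B)$. Each such $A$ is contained in the domain of one listed restriction of $\theta$, because all its links pass the test.

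Finally, restore the extra edges and subdivide each once. The resulting graph $G'$ is planar.

*The treewidth of $G'$ is $O(\sqrt k)$.* Within a block $K$, the sets of inner key vertices of the processed pieces form a laminar family. Hence $d(B)\le m_K$, and the values $d(B)\ge2$ sum to at most $2m_K$.

Let $X$ consist of the subdivision vertices and all sets $Y(B)$ with $d(B)\ge3$. Then $|X|=O(k)$. The graph $G'-X$ has treewidth at most six: each remaining rigid piece needs only bags consisting of $Y(B)$ and one contracted vertex, and series and parallel pieces need bags of size three.

A planar graph without an $r\times r$ grid minor has treewidth at most $6r$ [13]. For $r=7\lceil\sqrt{|X|+1}\rceil$, such a minor would contain a $7\times7$ grid minor avoiding $X$, which is impossible. This proves the bound.

*Choosing the maps.* There is a set of $O(\sqrt k)$ vertices of $G'$ whose removal leaves at most $k/2$ subdivision vertices in each component [2, Chapter 7]. For each vertex of this set, choose maps as follows.

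- For an original vertex, take its one-vertex map.
- For a subdivision vertex, take the maps of both ends of its edge.
- For a contracted vertex, take a listed map covering its set $A$.

The links incident with a chosen $A$ have at most one pole outside $W$, and the discarded parts of $H$ attach at no more than one vertex. Neither creates a connection that avoids $W$. So each $\theta(W)$-bridge is a single edge or contains at most $k/2$ extra edges. ∎

*Proof of Theorem 2.6.* For $k\le1$, use exhaustive search. Otherwise, try all $n^{O(\sqrt k)}$ compatible choices of maps from Lemma 4.1, and cancel at $W$.

For a correct choice, at most $2k$ bridges of $H$ remain, since each has a touched inner vertex. At most $k$ bridges of $G$ remain, since each contains an extra edge. Try all $k^{2k}$ assignments of the former to the latter.

Each bridge of $G$ and the bridges assigned to it form a planar instance, in which the attachments are present on both sides and privately colored. Solve these instances recursively, rejecting any whose vertex counts differ or whose parameter exceeds $k/2$. Their embeddings combine into an embedding of $H$.

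The parameter halves at each level, so the total time is $k^{O(k)}n^{O(\sqrt k)}$. ∎

## 5 FPT Algorithm for Bounded Treewidth

This section proves Theorem 2.7. We use the standard balanced separator construction [12]. It decomposes $G$ into connected vertex sets, which we call *regions*, with neighborhoods of size at most $4(w+1)$.

The components of $G$ are regions. In a region $Z$, choose a nonempty set $Y(Z)\subseteq Z$ of at most $2(w+1)$ vertices, by combining a balanced separator for $Z$ with one for $N(Z)$. The components of $Z-Y(Z)$ are the child regions. Each has at most $|Z|/2$ vertices and at most $|N(Z)|/2+2(w+1)$ neighbors. Exhaustive search finds this decomposition in $n^{O(w)}$ time.

Let $A(Z)$ be the union of the sets $Y$ over the proper ancestors of $Z$. It contains $N(Z)$ and has size $O(w\log n)$. Every component of $G-N(Z)$ that avoids $A(Z)$ is a region. We identify a region with its bridge, and call it *clean* if it is incident with no extra edge.

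Choose an embedding $\theta$ that lexicographically maximizes the numbers of clean regions of each size, larger sizes first.

**Lemma 5.1.** *Let $Z$ be a region that is not clean. No $\theta^{-1}(N(Z))$-bridge of $H$ with a touched inner vertex is isomorphic to $Z$ by an isomorphism that agrees with $\theta$ on the attachments.*

*Proof.* Suppose there is such a bridge, and let $I$ be the image of its inner vertices. Lemma 2.1 makes $Z$ clean, and creates extra edges only inside $I\cup N(Z)$.

Let $Z'$ be a region that ceases to be clean. It contains no vertex of $N(Z)$, since such regions are ancestors of $Z$ and were not clean. So $Z'$ meets $I$. It is connected by image edges and avoids the attachments, hence $Z'\subseteq I$. The inclusion is strict, because $I$ was incident with an extra edge. Thus $|Z'|<|Z|$, and the new embedding contradicts the choice of $\theta$. ∎

*Proof of Theorem 2.7.* For a region $Z$, let $M(Z)$ be the multiset of types of the bridges that $\theta$ maps into $Z$. Attachments are named by their images. If $Z$ is clean, $M(Z)$ consists of its own type. Otherwise, it consists of at most $2k$ bridges, each with a touched inner vertex.

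*There are few candidates for $M(Z)$.* Try all $n^{O(w)}$ preimages of $N(Z)$, and pair up isomorphic bridges of $G$ and $H$. For the correct preimage, at most $2k$ bridges of $H$ are left over.

Suppose $Z$ is not clean and a type in $M(Z)$ is not left over. Then $G$ has a bridge of this type that is not the exact image of a bridge of $H$. By Lemma 5.1, this bridge is not a region, so it meets $A(Z)$. This leaves $O(k+w\log n)$ possible types, and $n^{O(w)}(k+w\log n)^{O(k)}$ candidates for $M(Z)$ in total.

*The dynamic program.* Process the regions bottom-up, certifying candidates that embed bijectively into their region. For a candidate $M$ of $Z$, try every preimage of $Y(Z)$ in a copy of $M$, and pair the resulting bridges with isomorphic bridges of $G$. Reject if more than $2k$ bridges of $M$, or more than $k$ child regions, remain.

Try all assignments of the remaining bridges to the remaining children. Accept if each child receives a multiset already certified for it or for an isomorphic sibling with the same attachments. At the top, treat all of $G$ in the same way, with $M=H$ and $Y=\varnothing$.

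Every certificate gives an embedding. Conversely, the true multisets $M(Z)$ are all certified, by induction. Indeed, Lemma 5.1 shows that the pairing leaves exactly the types of the children that are not clean and of the bridges mapped into them.

The running time is $(k+w\log n)^{O(k)}n^{O(w)}\le(kw)^{O(k)}n^{O(w)}$. ∎
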